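# $P$-wave Isgur-Wise form factors at finite recoil: optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The form factors $\tau_{1/2}(w)$ and $\tau_{3/2}(w)$ of $B\to D^{**}\ell\nu$ are constrained at zero recoil by the Bjorken and Uraltsev sum rules. The rates are generated at $w>1$, where one usually relies on models such as the constituent-quark-meson model (CQM). Working in the heavy quark limit, I derive the best possible upper bounds on the total strength of each $P$-wave channel over the whole semileptonic range, with the elastic slope as the only input. I also prove that the dominance of the $3/2^+$ channel over the $1/2^+$ channel persists over this range, and I find the largest allowed ratio of their rates. Radial excitations and continuum states are included.

PACS: 13.20.He, 12.39.Hg, 11.55.Hx

**Contents:** 1. Introduction. 2. The formalism. 3. Sum rules at finite recoil. 4. Bounds on the form factors. 5. Semileptonic decays. 6. Appendix.

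## 1 Introduction

Semileptonic $B$ decays to excited charmed states enter the measurements of $V_{cb}$, $V_{ub}$ and $R(D^{(*)})$ at Belle II and LHCb. The relative size of the broad ($j^P=\frac12^+$) and narrow ($\frac32^+$) contributions has long been debated [1]. Moreover, a branching ratio of about $1.8\%$ is still missing from the sum of the measured exclusive modes [2].

In the heavy quark limit these two channels are described by form factors $\tau_{1/2}^{(n)}(w)$ and $\tau_{3/2}^{(n)}(w)$ [3]. Here $w=v\cdot v'$, and $n$ labels the states of a channel, continuum included. The lowest form factors have been estimated with QCD sum rules [4], with relativistic quark models [5] and, at $w=1$, on the lattice [6]. In CQM [7], reviewed by Polosa [8], they follow from the same quark loops as the elastic function $\xi(w)$. CQM predicts a strong suppression of the broad states, and the prediction is tested in [8] against the Bjorken sum rule at zero recoil.

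Model-independent information concerns the total strengths
$$T_j(w)=\sum_n|\tau_j^{(n)}(w)|^2 .$$
With $\rho^2=-\xi'(1)$, the sum rules of Bjorken [3, 9] and Uraltsev [10] give
$$T_{1/2}(1)=\tfrac13\left(\rho^2-\tfrac34\right),\qquad T_{3/2}(1)=\tfrac13\rho^2. \tag{1}$$
Le Yaouanc, Oliver and Raynal went considerably further. They obtained the general non-forward sum rules, the mixed sums $\sum_n\tau_j^{(n)}(1)\tau_j^{(n)}(w)$ and the derivatives $T_j'(1)$ [11, 12]. They then showed that these sum rules amount to the existence of a unitary representation of the Lorentz group, and used it to constrain $\xi(w)$ [13, 14].

The $P$-wave rates, however, vanish at $w=1$ and depend on $T_j(w)$ at finite recoil. To my knowledge, the only upper bounds available there come from dropping positive terms in sum rules with infinitely many partial waves, as in [3].

This work finds the optimal bounds. In their simplest form, for $1\le w\le1.6$ and $\rho^2\le\frac32$, they read
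$$\boxed{\;T_{1/2}(w)\le\frac{\rho^2-\frac34}{3}\left(\frac2{w+1}\right)^{12\rho^2/5},\qquad T_{3/2}(w)\le\frac{\rho^2}{3}\left(\frac2{w+1}\right)^{(16+12\rho^2)/5}.\;} \tag{2}$$
Neither the coefficients nor the exponents can be improved. The exactly optimal functions, which are slightly smaller, are given in (19) and (21). In the same range, and at equal masses, the $\frac12^+$ rate is less than half the $\frac32^+$ rate at every recoil. The optimal ratio is given in (25).

Section **2** states the framework and the one result taken from [14]. In section **3** the sum rules are solved for each partial wave. The bounds are proved in section **4**. Section **5** applies them to the branching ratios and compares them with CQM. Elementary integrals and inequalities are collected in the Appendix.

As in [8] and [11–14], $1/m_Q$ terms and hard-gluon corrections are neglected throughout. "Optimal" means optimal among all form factors allowed by the framework of section **2**.

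## 2 The formalism

### 2.1 The light degrees of freedom

For $m_Q\to\infty$, a $b\to c$ matrix element factorizes into a free heavy quark current and an overlap of light-cloud states. These states carry a unitary representation $U(\Lambda)$ of $SL(2,\mathbb C)$ [13, 14]. Parity acts as $\Pi U(\Lambda)\Pi=U(\Lambda^{\dagger-1})$.

At rest we use a complete basis $|Ljn,m\rangle$, with $j=L\pm\frac12$ and $\Pi=(-1)^L$. The ground doublet, which has $L=0$, is written $|m\rangle$. We put
$$w=\cosh\eta,\qquad C=\cosh\tfrac\eta2=\sqrt{\tfrac{w+1}2},\qquad S=\sinh\tfrac\eta2=\sqrt{\tfrac{w-1}2}.$$
For the boost $\Lambda_\eta={\rm diag}(e^{\eta/2},e^{-\eta/2})$, define
$$A^{(n)}_{Lj}(w)=\langle Ljn,\tfrac12|U(\Lambda_\eta)|\tfrac12\rangle .$$
Up to constant phases, the form factors of [3, 8] are given by
$$A^{(n)}_{0,1/2}=C\,\xi^{(n)},\qquad A^{(n)}_{1,1/2}=2S\,\tau^{(n)}_{1/2},\qquad A^{(n)}_{1,3/2}=\sqrt2\,S\,(w+1)\,\tau^{(n)}_{3/2}. \tag{3}$$
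With this normalization, $\sum|A|^2=1$ is the Bjorken sum rule
$$\frac{w+1}2\sum_n|\xi^{(n)}|^2+(w-1)\left[2T_{1/2}+(w+1)^2T_{3/2}\right]+\dots=1. \tag{4}$$

The amplitudes with $m=-\frac12$ follow from the reflection $\Pi e^{-i\pi J_y}$. It commutes with $U(\Lambda_\eta)$ and maps $|Ljn,\frac12\rangle$ to $(-1)^{L+j-1/2}|Ljn,-\frac12\rangle$. Those amplitudes therefore equal $+A^{(n)}_{Lj}$ for $L=j-\frac12$ and $-A^{(n)}_{Lj}$ for $L=j+\frac12$.

### 2.2 The elastic function

We shall use three integrals, whose dependence on $\eta$ is left implicit:
$$f(\lambda)=\int_0^\eta\!\cosh\tfrac s2\,\cos\lambda s\,ds,\qquad g(\lambda)=\int_0^\eta\!\sinh\tfrac s2\,\sin\lambda s\,ds,\qquad k(\lambda)=\int_0^\eta\!\kappa(s)\cos\lambda s\,ds. \tag{5}$$
Here $\kappa(s)=(w-\cosh s)\cosh\frac s2$. A dot will denote $\partial/\partial\lambda$.

The irreducible unitary representations containing $j=\frac12$ form a principal series labelled by a real number $\lambda$. Each contains every half-integer $j$ exactly once. It is shown in [14], eqs. (49)–(52), that there is a probability measure $\nu$, independent of $w$, such that
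$$\xi(w)=\int d\nu(\lambda)\,\xi_\lambda(w),\qquad \xi_\lambda(w)=\frac{f(\lambda)}{2SC^3}. \tag{6}$$
Since $\xi_\lambda$ is even in $\lambda$, we take $\lambda\ge0$. The slope of $\xi_\lambda$ is $\frac34+\frac13\lambda^2$, so
$$\bar\lambda^2\equiv\int d\nu\,\lambda^2=3\rho^2-\tfrac94. \tag{7}$$

The function $\xi_\lambda$ is itself an allowed elastic form factor. It belongs to the $\Pi=+1$ doublet in the direct sum of the representation $\lambda$ and its parity image. We call this space $\mathcal H_\lambda$. It contains exactly one multiplet for each pair $(L,j)$.

## 3 Sum rules at finite recoil

### 3.1 Separation of the partial waves

Take two rapidities $\eta,\eta'$ and a rotation $R_\theta$ about the $y$ axis, and let $c=\cos\theta$. Any $\Lambda$ is a product rotation–boost–rotation. Hence (3) implies
$$\langle m|U(\Lambda)|m'\rangle=\tfrac12(\Lambda+\Lambda^{\dagger-1})_{mm'}\;\xi\!\left(\tfrac12{\rm Tr}\,\Lambda\Lambda^\dagger\right).$$
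For $\Lambda=\Lambda_\eta^{-1}R_\theta\Lambda_{\eta'}$ the argument of $\xi$ is
$$w_c=ww'-c\,\sinh\eta\,\sinh\eta' .$$

Now insert complete sets of states on both sides of $U(R_\theta)$, and write $W_{Lj}=\sum_nA_{Lj}^{(n)*}(w)A^{(n)}_{Lj}(w')$. This gives
$$\xi(w_c)\,\cosh\frac{\eta\mp\eta'}2\;d^{1/2}_{\frac12,\pm\frac12}(\theta)=\sum_j\left(W_{j-\frac12,j}\pm W_{j+\frac12,j}\right)d^{\,j}_{\frac12,\pm\frac12}(\theta). \tag{8}$$
These are the two non-forward sum rules of [11] in a helicity basis. The series converges uniformly, because $\sum|W_{Lj}|\le1$ by the Schwarz inequality.

In [11, 12] these sum rules are differentiated at the boundary of their domain. We integrate over the domain instead, exploiting the Legendre structure that was used for baryons in [13]. Define
$$M_L=\frac12\int_{-1}^1dc\,P_L(c)\,\xi(w_c).$$
The Wigner functions satisfy
$$\int_{-1}^1 dc\;d^{\,j}_{mm'}\,d^{\,j'}_{mm'}=\frac{\delta_{jj'}}{j+\frac12},\qquad d^{1/2}_{\frac12,\pm\frac12}\,d^{\,j}_{\frac12,\pm\frac12}=\tfrac12\left(P_{j-\frac12}\pm P_{j+\frac12}\right).$$
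Projecting (8), we find
$$W_{j-\frac12,j}\pm W_{j+\frac12,j}=(j+\tfrac12)(CC'\mp SS')\left(M_{j-\frac12}\pm M_{j+\frac12}\right).$$
The sum and difference of these equations give
$$W_{Lj}=(j+\tfrac12)\left(CC'M_L-SS'M_{2j-L}\right). \tag{9}$$
The elastic function thus fixes the total strength of every channel at every recoil.

### 3.2 The $P$-wave channels

Setting $w'=w$ in (9) and using (3), we obtain
$$4T_{1/2}=\frac{w+1}{w-1}M_1-M_0,\qquad (w+1)^2T_{3/2}=\frac{w+1}{w-1}M_1-M_2. \tag{10}$$
The difference is
$$\boxed{\;D(w)\equiv(w+1)^2T_{3/2}(w)-4T_{1/2}(w)=\frac34\int_{-1}^1dc\,(1-c^2)\;\xi\big(w^2-(w^2-1)c\big).\;} \tag{11}$$
At $w=1$ this is Uraltsev's sum rule. Unlike (4), it contains no other partial wave at any recoil.

For a smooth $\xi$, let $w'\to1$ in (9). Then $M_0\to\xi(w)$, $M_2\to0$ and $M_1\simeq-\frac13\xi'(w)\sinh\eta\sinh\eta'$. We recover the mixed sum rules of [11]:
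$$\sum_n\tau^{(n)*}_{1/2}(w)\,\tau^{(n)}_{1/2}(1)=-\frac{3\xi+2(w+1)\xi'}{12},\qquad\sum_n\tau^{(n)*}_{3/2}(w)\,\tau^{(n)}_{3/2}(1)=-\frac{\xi'}3. \tag{12}$$

### 3.3 Spectral form

In $\mathcal H_\lambda$ each sum in (12) has a single term. By (1) we may take $\tau_{1/2}(1)=\lambda/3$ and $\tau_{3/2}(1)=\frac13\sqrt{\lambda^2+9/4}$. Inserting the derivative (A4) in (12), we get the form factors of $\mathcal H_\lambda$:
$$\tau^\lambda_{1/2}=\frac{g(\lambda)}{4S^3C},\qquad \tau^\lambda_{3/2}=\frac{3\xi_\lambda+4\lambda\,\tau^\lambda_{1/2}}{2(w+1)\sqrt{\lambda^2+9/4}}=\frac{\sqrt{\lambda^2+9/4}\;k(\lambda)}{8S^3C^5}. \tag{13}$$
The case $\lambda=0$ follows by continuity. Up to a kinematic factor, $\tau^\lambda_{1/2}$ is the parity-flip function introduced in [14].

The right-hand sides of (10) are linear in $\xi$, and $|\xi_\lambda|\le1$. We can therefore insert (6) and exchange the integrations:
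$$T_j(w)=\int d\nu(\lambda)\,\big[\tau_j^\lambda(w)\big]^2. \tag{14}$$

## 4 Bounds on the form factors

### 4.1 The extremal problem

We must maximize (14) over probability measures with the second moment (7).

Call a function $F(\lambda)\ge0$ *admissible with peak $\lambda_0$* if it has two properties:

- on $[0,\lambda_0]$ it is increasing and concave as a function of $\lambda^2$;
- $F(\lambda)\le F(\lambda_0)$ for all $\lambda\ge0$.

For such a function, $F(\min(\lambda,\lambda_0))$ is concave in $\lambda^2$ on the whole half line and lies above $F$. Jensen's inequality then gives
$$\int d\nu\,F\le F\big(\min(\bar\lambda,\lambda_0)\big). \tag{15}$$

This cannot be improved. If $\bar\lambda\le\lambda_0$, equality holds for a point mass at $\bar\lambda$. If $\bar\lambda>\lambda_0$, put weight $1-\epsilon$ at $\lambda_0$ and weight $\epsilon$ at the point required by (7). The bound is approached as $\epsilon\to0$. Both measures are realized by direct sums of spaces $\mathcal H_\lambda$.

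It remains to prove that the oscillating functions $[\tau_j^\lambda]^2$ are admissible. Since $\cosh\frac\pi3>1.6$ and $\eta/S$ is decreasing, the semileptonic range $w\le1.6$ satisfies
$$\eta<\frac\pi3,\qquad S^2\le0.3,\qquad C^2\le1.3,\qquad 3.6\,S^2\le\eta^2\le4S^2. \tag{16}$$
If also $\rho^2\le\frac32$, then
$$\bar\lambda\le\frac32,\qquad\bar\lambda\eta<\frac\pi2. \tag{17}$$

### 4.2 The $\frac12^+$ channel

In this subsection $w>1$ is arbitrary. For $0<\lambda\eta\le\pi$, the integral (5) shows that $g/\lambda$ is positive and decreasing, and that
$$\dot g=\int_0^\eta s\sinh\tfrac s2\,\cos\lambda s\,ds$$
is strictly decreasing.

Clearly $\dot g>0$ at $\lambda\eta=\pi/2$. Since $\sinh(s/2)/s$ increases, (A6) and (A7) give $\dot g<0$ at $\lambda\eta=2\pi/3$. So $\dot g$ has a single zero $\lambda_{1/2}$ in $[0,\pi/\eta]$, and
$$\frac\pi2<\lambda_{1/2}\,\eta<\frac{2\pi}3. \tag{18}$$

Below this zero, $d(g^2)/d(\lambda^2)=(g/\lambda)\,\dot g$ is a product of positive decreasing functions. Hence $g^2$ is increasing and concave in $\lambda^2$ there.

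To see that the maximum is global, we use the decreasing envelope $|g|\le E$ of (A5). By (A1), $g=E$ at a point $\lambda_1\in(\pi/2\eta,\pi/\eta)$ where
$$\lambda S\sin\lambda\eta+\tfrac12C\cos\lambda\eta=0 .$$
Such a point exists, because the left-hand side changes sign on that interval. For $\lambda\ge\pi/\eta$ we then have
$$|g(\lambda)|\le E(\lambda_1)=g(\lambda_1)\le g(\lambda_{1/2}).$$

Thus $g^2$ is admissible, and we obtain the optimal bound
$$\boxed{\;T_{1/2}(w)\le\big[\tau_{1/2}^{\lambda}(w)\big]^2,\qquad\lambda=\min(\bar\lambda,\lambda_{1/2}).\;} \tag{19}$$
It holds for all $w$ and all $\rho^2$. In the range (17), eq. (18) shows that $\lambda=\bar\lambda$.

### 4.3 The $\frac32^+$ channel

Assume (16), and let $p(\lambda)=(\lambda^2+\frac94)k^2$. With $z=\lambda s$,
$$\frac{dp}{d(\lambda^2)}=k\,h,\qquad h(\lambda)=\int_0^\eta\kappa(s)\left[\cos z-z\sin z-\frac94s^2\,\frac{\sin z}z\right]ds. \tag{20}$$
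The weight $\kappa$ decreases to zero at $s=\eta$ (see the Appendix). Therefore $k=-\lambda^{-1}\int\kappa'\sin\lambda s\,ds$ is positive for $\lambda\eta\le\pi$. By (5) it is also decreasing there. We now examine three regions.

**(i) $2\pi/3\le\lambda\eta\le\pi$.** The last term of $h$ is negative. The function $\cos z-z\sin z=\partial_s(s\cos\lambda s)$ changes sign once, from positive to negative. By (A7),
$$\int_0^\eta(\eta^2-s^2)\,\partial_s(s\cos\lambda s)\,ds=2\int_0^\eta s^2\cos\lambda s\,ds<0 .$$
Since $\kappa/(\eta^2-s^2)$ increases, (A6) gives $h<0$. So $p$ decreases in this region.

**(ii) $\lambda\eta\le2\pi/3$.** Differentiate (20), and use
$$\frac{\sin z}{z}\ge1-\frac{z^2}6,\qquad \cos z\ge1-\frac{z^2}2,\qquad -\frac{d}{dz}\frac{\sin z}{z}\le \frac z3 .$$
The result is
$$-\frac{\dot h}\lambda\ge\int_0^\eta\kappa\,s^2\left[3-\left(\tfrac56\lambda^2+\tfrac34\right)s^2\right]ds .$$
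This is positive, because (A8) and (16) give
$$\left(\tfrac56\lambda^2+\tfrac34\right)\frac{\int\kappa s^4}{\int\kappa s^2}\le(3.66+0.83)\cdot\frac37\cdot1.3<3 .$$

So $h$ is decreasing. Also $h(0)\ge k(0)\,(1-\frac9{20}C^2\eta^2)>0$ by (A8). Together with (i), this shows that $h$ has a single zero $\lambda_{3/2}$ in this region. Below that zero $kh$ is positive and decreasing, so $p$ is increasing and concave in $\lambda^2$. It follows that $p(\lambda_{3/2})$ is the maximum of $p$ on $[0,\pi/\eta]$.

**(iii) $\lambda\eta\ge\pi$.** Eq. (A3) and the Schwarz inequality give $p\le4S^4f^2+4C^4g^2$. Since $\pi^{-2}+\pi^{-4}<0.112$ and $\eta\le2S$, (A5) gives
$$f^2\le0.112\,C^2\eta^2,\qquad g^2\le0.112\,S^2\eta^2 .$$
Using (16),
$$\frac{\eta^2p}{S^6}\le16\cdot0.448\,(1+S^2)(1+2S^2)\le7.2+26\,S^2 .$$

Compare this with the point $\lambda^2\eta^2=\frac52$. There $\cos z\ge1-z^2/2$ and (A8) give $k\ge(1-0.325)\,k(0)=1.8\,S^3$, so
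$$\frac{\eta^2p}{S^6}\ge3.24\left(\tfrac52+\tfrac94\eta^2\right)\ge8.1+26\,S^2 .$$
The global maximum therefore does not lie in region (iii).

Thus $p$ is admissible. For $w\le1.6$ and any $\rho^2$, the optimal bound is
$$\boxed{\;T_{3/2}(w)\le\big[\tau_{3/2}^{\lambda}(w)\big]^2,\qquad\lambda=\min(\bar\lambda,\lambda_{3/2}).\;} \tag{21}$$
From (20) and (A8) we also have $h\ge k(0)\,[1-(\frac32\lambda^2+\frac94)C^2\eta^2/5]$. Hence $\lambda=\bar\lambda$ in (21) at least for $w\le1.35$ and $\rho^2\le\frac32$.

### 4.4 Power-law form

Let $\lambda\eta\le\pi$, and consider the two averages
$$\frac{g(\lambda)}{\lambda\,\dot g(0)}=\frac{\int s\sinh\frac s2\;\frac{\sin\lambda s}{\lambda s}\,ds}{\int s\sinh\frac s2\,ds},\qquad \frac{k(\lambda)}{k(0)}=\frac{\int\kappa\cos\lambda s\,ds}{\int\kappa\,ds}.$$
In both, the function being averaged decreases with $s$. The weights are increasing multiples of $s^2$ and of $\eta^2-s^2$ respectively. By (A6), replacing them with these simpler weights can only raise the averages.

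After the replacement, both averages equal
$$J(z)=\frac{3(\sin z-z\cos z)}{z^3},\qquad z=\lambda\eta .$$
The Bessel product formula reads $J(z)=\prod_i(1-z^2/z_i^2)$, with all $z_i>\pi$ and $\sum_i z_i^{-2}=\frac1{10}$. Since $\ln C\le\eta^2/8$,
$$J(\lambda\eta)\le e^{-\lambda^2\eta^2/10}\le C^{-4\lambda^2/5}.$$

With $k(0)=\frac83S^3$ and (A9), eq. (13) becomes
$$0\le\tau^\lambda_{1/2}\le\frac\lambda3\,C^{-(9+4\lambda^2)/5},\qquad0\le\tau^\lambda_{3/2}\le\frac{\sqrt{\lambda^2+9/4}}3\,C^{-5-4\lambda^2/5}. \tag{22}$$
Both right-hand sides increase with $\lambda$ as long as $\frac45(\lambda^2+\frac94)\ln C^2\le1$. For $\lambda\le\frac32$ and $w\le1.6$ this quantity is below $0.95$. After inserting (22) in (19) and (21), we may therefore replace $\lambda$ by $\bar\lambda$. This proves (2).

For $\mathcal H_{\bar\lambda}$, all the steps leading to (22) are equalities to first order in $w-1$. The coefficients and exponents in (2) are therefore optimal.

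As a check, differentiate (2) at $w=1$ and use (12). Each of the two bounds gives
$$\xi''(1)\ge\tfrac15\left[4\rho^2+3(\rho^2)^2\right],$$
which is the main result of [12]. That result is thus the first-order term of (2).

### 4.5 The hierarchy between the two channels

The function $1-\cos\lambda s$ is admissible with peak $\pi/s$. Hence
$$\int d\nu\,\cos\lambda s\ge\cos\bar\lambda s\qquad(\bar\lambda s\le\pi),$$
an inequality of the Mandelstam–Tamm type [15]. The weight in $f$ is positive, so
$$\xi(\cosh t)\ge\xi_{\bar\lambda}(\cosh t)\qquad(\bar\lambda t\le\pi). \tag{23}$$

Now assume (16) and (17). The integral (11) has a positive weight and involves only rapidities $t\le2\eta$. Therefore (23) applies throughout it, and
$$D(w)\ge D_{\bar\lambda}(w),\qquad D_\lambda=\frac{\frac94\xi_\lambda^2+3\tau^\lambda_{1/2}\left(2\lambda\xi_\lambda-3\tau^\lambda_{1/2}\right)}{\lambda^2+\frac94}. \tag{24}$$
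The explicit form of $D_\lambda$ follows from (13).

This lower bound is strictly positive. For $\lambda\eta\le\pi/2$ we have $f\ge(\sin\lambda\eta)/\lambda\ge2\eta/\pi$, so (16) gives $\xi_\lambda\ge0.6\,C^{-3}$. On the other hand, (22) and $C^{6/5}<1.2$ give
$$0\le3\tau^\lambda_{1/2}\le1.2\,\lambda\,C^{-3}\le2\lambda\xi_\lambda .$$
So the first term in the numerator of $D_\lambda$ is positive and the second is non-negative.

By (4), the ratio of the two transition probabilities is $2T_{1/2}/(4T_{1/2}+D)$. For $D>0$ it increases with $T_{1/2}$ and decreases with $D$. Eqs. (19) and (24) then give
$$\boxed{\;\frac{2\,T_{1/2}(w)}{(w+1)^2\,T_{3/2}(w)}\le\frac{24\rho^2\,\big[\tau^{\bar\lambda}_{1/2}(w)\big]^2}{\big[3\xi_{\bar\lambda}(w)+4\bar\lambda\,\tau^{\bar\lambda}_{1/2}(w)\big]^2}<\frac12.\;} \tag{25}$$
The single space $\mathcal H_{\bar\lambda}$ saturates (19), (24) and the first inequality in (25) at all $w\le1.6$ simultaneously.

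### 4.6 A bound without the slope

For the broad states, the input $\rho^2$ can be replaced by the value of $\xi$ at the same recoil. This avoids any extrapolation to $w=1$. We assume only (16).

The function $f$ decreases on $[0,\pi/\eta]$. From (18) and (A1),
$$f(\lambda_{1/2})>f\!\left(\frac{2\pi}{3\eta}\right)=C\eta\,\frac{\pi/\sqrt3-\frac\eta4\tanh\frac\eta2}{4\pi^2/9+\eta^2/4}>0.35\,C\eta .$$
For $\lambda\eta\ge\pi$, (A5) gives $|f|\le C\eta/\pi$. Hence $f(\lambda)\le f(\lambda_{1/2})$ for all $\lambda\ge\lambda_{1/2}$.

Define $\Psi$ by $\Psi(f(\lambda))=g(\lambda)^2$ for $0\le\lambda\le\lambda_{1/2}$, and extend it as a constant to smaller arguments. By section **4.2**, $g(\lambda)^2\le\Psi(f(\lambda))$ for every $\lambda$.

We claim that $\Psi$ is concave. Put $G=-\dot f/\lambda>0$. Along the curve,
$$-\Psi'=2\,\frac g\lambda\,\frac{\dot g}G,$$
which vanishes at $\lambda_{1/2}$. Since $g/\lambda$ decreases, it suffices to show that $\dot g/G$ decreases with $\lambda$.

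Write $\dot g=\int_0^\eta a\cos\lambda s\,ds$ and $G=\int_0^\eta b\cos\lambda s\,ds$, where
$$a(s)=s\sinh\tfrac s2,\qquad b(s)=\int_s^\eta t\cosh\tfrac t2\,dt .$$
Then
$$\ddot gG-\dot g\dot G=-\iint_{s>t}\big[a(s)b(t)-a(t)b(s)\big]\,\big[s\sin\lambda s\cos\lambda t-t\sin\lambda t\cos\lambda s\big]\,ds\,dt .$$
The first bracket is non-negative, because $a$ increases and $b$ decreases.

The second bracket is $1/\lambda$ times the cross product of the vectors $(\cos z,\,z\sin z)$ at $z=\lambda t$ and $z=\lambda s$. The polar angle of this vector increases from $0$ to $\pi$ on $0\le z\le\pi$, since $z+\sin z\cos z>0$. So this bracket is non-negative too, and the claim follows.

Jensen's inequality applied to (6) and (14) now gives
$$\xi(w)=\xi_\lambda(w)\ \text{ with }\ 0\le\lambda\le\lambda_{1/2}\quad\Longrightarrow\quad T_{1/2}(w)\le\big[\tau^\lambda_{1/2}(w)\big]^2. \tag{26}$$
The hypothesis concerns a single value of $w$, and $\mathcal H_\lambda$ gives equality. In the range (17) a suitable $\lambda\le\bar\lambda$ always exists, by (23) and $f\le f(0)$. Thus (26) is at least as strong as (19).

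## 5 Semileptonic decays

### 5.1 Widths

Summing over the two members of a spin doublet is the same as summing independently over the charm spin and the cloud polarization. By section **2.1**, the cloud probability does not depend on the initial $m$. The doublet rate is therefore the free-quark expression multiplied by $|A^{(n)}_{Lj}|^2$. For massless leptons and a doublet of mass $M_X=r\,m_B$,
$$\frac{d\Gamma}{dw}=\frac{G_F^2|V_{cb}|^2m_B^5}{12\pi^3}\,\sqrt{w^2-1}\;\Phi(r,w)\,\big|A^{(n)}_{Lj}(w)\big|^2, \tag{27}$$
where
$$\Phi(r,w)=r^3\left[3w(1+r^2)-2r(1+2w^2)\right],\qquad 1\le w\le\frac{1+r^2}{2r}.$$

In the strict heavy quark limit all doublets have the same $r$. Provided the end point satisfies $w\le1.6$, the bounds of section **4** can be integrated directly. For $\rho^2\le\frac32$, the largest possible values of $\Gamma_{1/2}$ and of $\Gamma_{1/2}/\Gamma_{3/2}$ are then exactly those of $\mathcal H_{\bar\lambda}$.

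An upper bound survives if each state is given its physical mass. We have
$$\partial_r\Phi=r^2\left[15wr^2-8(1+2w^2)r+9w\right].$$
The bracket is positive at $r=0$ and non-positive at $r=1$. So the maximum of $\Phi$ on $0\le r\le1$ lies at the smaller root $r_c(w)$ of the bracket.

For any $\frac12^+$ spectrum above the $D\pi$ threshold, $M_X\ge2.0$ GeV, it follows that
$$\Gamma_{1/2}\le\frac{G_F^2|V_{cb}|^2m_B^5}{6\pi^3}\int_1^{1.51}\!dw\,\sqrt{w^2-1}\,(w-1)\,\Phi\big(r_c(w),w\big)\,\big[\tau^{\bar\lambda}_{1/2}(w)\big]^2. \tag{28}$$
This covers the broad resonances together with all $S$-wave $D^{(*)}\pi$, $D^{(*)}\eta$ and $D_s^{(*)}K$ states.

### 5.2 Numerical values and comparison with CQM

The numbers below are hand evaluations of the formulas above, with the integrals done by a two-point Gauss rule of weight $(w-1)^{3/2}$. They are rounded, and no proof depends on them.

The slopes $0.87$ and $1.14$ are the CQM values for the model parameter $\Delta_H=0.4$ and $0.5$ GeV [8]. The third CQM value, $0.72$, is already excluded by (1).

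| $\rho^2$ | 0.87 | 1.14 | 1.50 |
|---|---|---|---|
| $\xi\ge$, eq. (23) | 0.783 | 0.722 | 0.645 |
| $T_{1/2}\le$, from (4) | 0.49 | 0.67 | 0.87 |
| $T_{1/2}\le$, eq. (19) | 0.030 | 0.088 | 0.149 |
| $T_{3/2}\le$, from (4) | 0.19 | 0.25 | 0.33 |
| $T_{3/2}\le$, eq. (21) | 0.138 | 0.164 | 0.190 |
| $T_{3/2}\ge$, from (24) | 0.116 | 0.098 | 0.077 |

*Table 1: Bounds at $w=1.3$. The entries from the Bjorken sum rule (4) use the $\xi$ of the first row and drop all other inelastic channels.*

For the broad states, the new bound is about 6 to 17 times stronger than the one from (4). At this recoil the power laws (2) lie within $2\%$ of the optimal values.

| $\rho^2$ | 0.87 | 1.14 | 1.50 |
|---|---|---|---|
| $\mathcal B_{1/2}\le$ | 0.09% | 0.28% | 0.48% |
| $\mathcal B_{3/2}$ between | 0.98%, 1.2% | 0.87%, 1.4% | 0.74%, 1.7% |
| $\mathcal B_{1/2}/\mathcal B_{3/2}\le$ | 0.08 | 0.19 | 0.28 |
| $\mathcal B_{1/2}\le$, any spectrum, eq. (28) | 0.22% | 0.65% | 1.1% |

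*Table 2: Total branching ratios of the two channels, with $m_B=5.28$ GeV and, as in [8], $V_{cb}=0.038$ and $\tau_B=1.62$ ps. The first three rows use a common mass $M_X=2.4$ GeV.*

The dominance of the $\frac32^+$ channel found in CQM is therefore a general property of the heavy quark limit, once all states in each channel are summed.

The saturation by the lowest doublets reported in [8] fares less well. For the two allowed slopes, the model has $\tau_{3/2}(1)^2=0.31$ and $0.45$. These already exceed the totals $0.29$ and $0.38$ allowed by (1). At $w=1.3$, its linear parametrization gives $\tau_{3/2}^2\simeq0.03$ and $0.005$. These are only about a quarter and a twentieth of the minimum strengths in Table 1.

Finally, rescale to $V_{cb}=0.042$. Eq. (28) then limits the entire $\frac12^+$ channel, observed states included, to about $0.8\%$ for $\rho^2=1.14$ and $1.3\%$ for $\rho^2=1.5$. At leading order this channel cannot supply a missing $1.8\%$, whatever its mass distribution. This complements the data-driven estimates of particular $S$-wave modes in [2].

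Two limitations must be kept in mind when comparing with data. First, the lower bounds refer to the whole $\frac32^+$ channel and not to its lowest doublet. Second, $1/m_c$ corrections to these decays can be large [16], and radiative corrections to the sum rules [17] have not been included. A measured violation of the upper bounds would set a minimum size for these corrections, since no choice of leading-order form factors with the given slope could account for it.

## 6 Appendix

### 6.1 The integrals $f$, $g$ and $k$

Direct integration gives
$$f=\frac{\frac12S\cos\lambda\eta+\lambda C\sin\lambda\eta}{\lambda^2+\frac14},\qquad g=\frac{\frac12C\sin\lambda\eta-\lambda S\cos\lambda\eta}{\lambda^2+\frac14}, \tag{A1}$$
and hence
$$\tfrac12f-\lambda g=S\cos\lambda\eta,\qquad\lambda f+\tfrac12g=C\sin\lambda\eta. \tag{A2}$$

The third integral is
$$(\lambda^2+\tfrac94)\,k=3S^2f+2\lambda C^2g. \tag{A3}$$
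Indeed, both sides vanish at $\eta=0$, and by (A2) both have $\eta$-derivative $2SC(\lambda^2+\frac94)f$. In particular $k(0)=\frac83S^3$.

From $\partial_\eta f=C\cos\lambda\eta$ and (A2) we also get
$$-2(w+1)\,\frac{d\xi_\lambda}{dw}=3\xi_\lambda+\frac{\lambda g}{S^3C}. \tag{A4}$$

The Schwarz inequality applied to (A1) gives the envelopes
$$f^2\le\frac{C^2}{\lambda^2+\frac14},\qquad g^2\le E^2\equiv\frac{S^2}{\lambda^2+\frac14}+\frac1{4(\lambda^2+\frac14)^2}. \tag{A5}$$

### 6.2 Elementary inequalities

Let $q>0$ be increasing, and let $\varphi$ change sign once, from positive to negative, at $s_0$. Then $(q-q(s_0))\,\varphi\le0$, so
$$\int q\,\varphi\,ds\le q(s_0)\int\varphi\,ds. \tag{A6}$$
In particular, multiplying a weight by an increasing function cannot raise the average of a decreasing function.

Next,
$$\int_0^1t^2\cos zt\,dt=\frac{(z^2-2)\sin z+2z\cos z}{z^3}<0\qquad\left(\tfrac{2\pi}3\le z\le\pi\right). \tag{A7}$$
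The integral decreases on $[0,\pi]$, and at $z=2\pi/3$ the numerator is $2.066\ldots-2.094\ldots<0$.

With $x=\cosh\frac s2\ge1$, we have $\kappa=2x(C^2-x^2)$. This decreases with $s$ when $C^2<3$.

Write also $\kappa=(\eta^2-s^2)\,q(s)$. The power series of $\cosh\eta-\cosh s$ shows that $q$ increases, and $q(\eta)/q(0)=C^2\eta/(2S)\le C^2$. Comparing with the moments of $\eta^2-s^2$, we find
$$\frac{\int\kappa s^2}{\int\kappa}\le\frac15C^2\eta^2,\qquad\frac{\int\kappa s^4}{\int\kappa s^2}\le\frac37C^2\eta^2. \tag{A8}$$

Finally, with $y=\eta/2$,
$$\frac34\,\dot g(0)=3(yC-S)\le S^3C^{-4/5}. \tag{A9}$$
Both sides vanish at $y=0$. Comparing derivatives, it is enough to show that
$$y\le R(y)\equiv\tfrac1{15}\,S\left(11C^{1/5}+4C^{-9/5}\right).$$
We have $R(0)=0$ and
$$25R'(y)=22C^{6/5}-9C^{-4/5}+12C^{-14/5}.$$
The right-hand side equals $25$ at $C=1$. Its derivative with respect to $C$ is $\frac15\left(132C^{1/5}+36C^{-9/5}-168C^{-19/5}\right)$, which is non-negative for $C\ge1$. Hence $R'\ge1$, and (A9) follows.
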